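# A short construction of chain-level string topology operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drummond-Cole, Poirier and Rounds constructed operations on the singular chains of a free loop space, parametrized by chains on a space of string diagrams. We give a short, self-contained proof of their theorem by treating a string diagram as an electrical network. The input loops prescribe boundary voltages, and the potential extends the loops over the diagram. The current is a section of a vector bundle, and the diffuse intersection class is the pullback of a single Thom class along this section.

## 1. Introduction

Let $R$ be a commutative ring and $M$ a closed $R$-oriented Riemannian manifold of dimension $d$. Write $LM$ for the space of continuous loops in $M$, and $C_*$ for singular chains with coefficients in $R$.

**Known results.** Chas and Sullivan [CS] defined the loop product and the Batalin–Vilkovisky (BV) operator on $H_*(LM)$. Cohen and Jones [CJ] described the product by a Thom collapse. Cohen and Godin [CG] extended this to an operation $\mu_c$ for each Sullivan chord diagram $c$.

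Building on Sullivan [Su] and Poirier–Rounds [PR], Drummond-Cole, Poirier and Rounds [DPR, Main Theorem] showed that these operations are induced by chain maps
$$C_*(\mathcal{SD}(\chi,k,\ell))\otimes C_*(LM)^{\otimes k}\longrightarrow C_*(LM)^{\otimes \ell},$$
where $\mathcal{SD}(\chi,k,\ell)$ is a compact space of string diagrams. Their maps are given by *diffuse intersection*: one caps with a class that forces certain points of the loops to be close, joins these points by short paths, and reads off new loops.

I know of no other proof of this theorem. Hingston and Wahl [HW] give a direct chain-level construction for diagrams with one chord. Godin [Go] and Bianchi [Bi] construct field theories over other parameter spaces, using coherent systems of Thom collapses and $\infty$-categories respectively. Bianchi states the agreement with [CG] and [DPR] as an expectation.

**What is new.** The proof in [DPR] has two technical parts, and we replace both.

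| Task | In [DPR] | Here |
|---|---|---|
| Extend the loops over the diagram | Straightening of trees, Riemannian centres of mass, and a case analysis of degenerations (§§3–4, Appendix A) | The linear equation (2) |
| Construct the class | Thom classes on cells, patched over a stratified space by spectral sequence and Mayer–Vietoris arguments (§§6–7) | The quadratic form (3) and one Thom class |

The proof uses the definitions of [DPR] and none of its lemmas. Its tools are textbook facts: embeddings and tubular neighbourhoods, excision, the Eilenberg–Zilber maps, Thom classes [Sp, §5.7], and the local extension of sections of a covering space.

It also gives more. The operations need no orientation of the diagrams, and up to chain homotopy they do not depend on the metric of $M$. Section 7, which the proof does not use, compares the two constructions and proves the conjecture in [DPR, §2] that the orientation double cover is trivial.

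The push–pull formula below is that of [DPR, §5]. Embedding $M$ in Euclidean space and using the homology of a graph relative to its inputs are ideas found in [Go]. Potentials and currents on networks are classical [DS].

## 2. Definitions and statement

### String diagrams

A *string diagram* of type $(\chi,k,\ell)$ [DPR, §2] is a connected fatgraph $\Gamma$ of Euler characteristic $\chi$, with edge lengths $|e|\ge0$, of the following form.

- It contains $k$ disjoint circles of length 1, the *inputs*, each of which is a boundary cycle. The other $\ell$ boundary cycles are the *outputs*.
- The inputs and outputs are numbered, and each has a mark, recorded by a leg of length zero. Counting legs, no vertex is bivalent. Otherwise we ignore the legs.
- The remaining edges, the *tree edges*, are divided into trees that can be attached one after another. Each tree is attached by all its leaves, to the inputs or to internal vertices of earlier trees.
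- A tree with $m$ leaves has length $m-1$. If a tree is cut at a vertex where at least three of its edges meet, each resulting *branch* has length at most the number of original leaves it contains.

Put $n=-\chi$. Attaching a tree with $m$ leaves lowers the Euler characteristic by $m-1$, so the tree edges have total length $n$.

Let $|\Gamma|$ be the metric realization, in which edges of length zero are collapsed. Inputs and outputs are parametrized at constant speed from their marks. Outputs are traversed against the boundary orientation, so that they run along the inputs in the forward direction.

There are finitely many combinatorial types. The allowed lengths for each type form a compact polytope $K$, called a *cell*. The space $\mathcal{SD}^u$ is glued from the cells by two moves: contracting an edge of length zero, and *pruning*, which declares a branch of maximal allowed length to be a separate tree. The space $\mathcal{SD}=\mathcal{SD}(\chi,k,\ell)$ is glued in the same way from diagrams carrying an extra datum called an orientation (see §7.2).

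We forget both the orientation and the division into trees. Let $B$ be the quotient of $\bigsqcup K$ that identifies two diagrams if contracting their edges of length zero gives the same marked metric fatgraph. There are continuous maps
$$\mathcal{SD}\to\mathcal{SD}^u\to B.$$
The relation defining $B$ is a finite union of closed sets, one for each way of contracting two types to a common fatgraph. Hence $B$ is compact and metrizable.

Put $X=B\times LM^k$. The surjection $\bigsqcup K\times LM^k\to X$ is proper, hence closed. Therefore **continuity on any subspace of $X$ can be checked cell by cell.**

### Links, flows and fillings

A *link* is a path of tree edges with both ends on the inputs. A *flow* is a real 1-chain on the tree edges whose boundary is supported on the inputs. Every link is a flow. Let $H_\Gamma$ be the vector space of flows.

For $x=(\Gamma,\gamma)\in X$, regard $\gamma$ as a map from the inputs to $M$. The *intersection locus* $Z\subset X$ consists of those $x$ for which $\gamma$ extends to a map $|\Gamma|\to M$ that is constant on each tree edge. Equivalently, $\gamma$ takes equal values at the two ends of every link.

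A *filling* consists of an open set $U\supset Z$ and, for each $x\in U$, an extension $|\Gamma|\to M$ of $\gamma$, subject to two conditions:

- the extension is constant on each tree edge when $x\in Z$;
- restriction to the outputs is a continuous map $\rho:U\to LM^\ell$.

### Push–pull maps

Let $Y$ be a space, $A\subset Y$ a closed set and $U\supset A$ an open set. Given $\omega\in H^r(Y,Y\setminus A)$ and a continuous map $\rho:U\to LM^\ell$, define
$$\Phi(\omega,\rho):\ C_*(Y)\to C_*(Y,Y\setminus A)\to C_*(U,U\setminus A)\xrightarrow{W\cap}C_{*-r}(U)\xrightarrow{\rho_*}C_{*-r}(LM^\ell).$$
The second map is a chain homotopy inverse to the excision map, and $W$ is a cocycle representing $\omega$. Diffuse intersection is this formula, with $\rho$ given by a filling and $\omega$ given on each cell by Thom classes of diagonals.

Let $\tau\in H^d(M^2,M^2\setminus\Delta)$ be the Thom class of the diagonal.

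**Theorem.** *There are a filling that sends each tree edge to a short geodesic, and a class $\Omega\in H^{nd}(X,X\setminus Z)$, with the following properties.*

**(a) Diffuse intersection.** *On any cell $K$, choose links $z_1,\dots,z_n$ forming a basis of the flows, with $z_i$ running from $a_i$ to $b_i$. Put $\mathrm{ev}_i(\Gamma,\gamma)=(\gamma(a_i),\gamma(b_i))$. Then on $K\times LM^k$,*
$$\Omega=(\pm1)^d\ \mathrm{ev}_1^*\tau\cup\dots\cup\mathrm{ev}_n^*\tau.\tag{1}$$

**(b) Chain-level operations.** *Composing $\Phi(\Omega,\rho)$ with $\mathcal{SD}\to B$ and the shuffle and Alexander–Whitney maps gives a chain map of degree $-nd$,*
$$\mathcal{ST}:C_*(\mathcal{SD}(\chi,k,\ell))\otimes C_*(LM)^{\otimes k}\to C_*(LM)^{\otimes\ell}.$$
*Its chain homotopy class depends only on the smooth $R$-oriented manifold $M$.*

**(c) Cohen–Godin.** *Every Sullivan chord diagram $c$ can be given lengths making it a string diagram $\Gamma$. With field coefficients, as in [CG], $\mathcal{ST}(\Gamma\otimes-)$ induces $(\pm1)^d\mu_c$.*

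**(d) Chas–Sullivan.** *The operations induce the loop product, up to the usual sign convention. They give the BV operator exactly, on chains.*

The sign in (c) reflects the choice of orientation of a normal bundle. The same ambiguity appears in [DPR, §8].

## 3. The bundle of flows

**Lemma 1.** *The space $H_\Gamma$ has a basis of $n$ links, and the form $\langle z,z'\rangle=\sum_e|e|\,z_ez'_e$ on it is positive definite.*

*Proof.* Choose a forest of tree edges that joins each non-input vertex to exactly one input vertex. It has one edge for each non-input vertex, so it omits exactly $n$ tree edges. Prolong each omitted edge through the forest to a link. A flow vanishing on the omitted edges is zero, as one sees by working from the tips of the forest towards the inputs. So these links form a basis.

Let $z\neq0$ be a flow, and let $T$ be the last tree on which it is nonzero. Then $z|_T$ has no boundary at internal vertices of $T$, so its support contains a path between two of the $m$ leaves of $T$. The rest of $T$ consists of branches containing $m-2$ leaves in all, and so has length at most $m-2$. The path therefore has length at least 1, and $\langle z,z\rangle>0$. ∎

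In particular, the edges of length zero contain no cycle and no link between distinct vertices. Contracting them preserves the thickened surface and keeps the inputs disjointly embedded. It also induces an isometry between the $n$-dimensional spaces of flows, compatible with boundaries. Thus $H_\Gamma$ depends only on the point of $B$.

**Lemma 2.** *The spaces $H_\Gamma$ form an oriented Euclidean vector bundle $H$ over $B$. Over each cell, any fixed basis of flows trivializes it.*

*Proof.* Traverse the outputs in order, starting at their marks. This orders and directs the tree edges by first passage. Laid end to end, they form the interval $[0,n]$, and a flow becomes a step function. We obtain an isometric embedding $H_\Gamma\subset L^2[0,n]$ that is unaffected by contracting edges of length zero.

Over a cell, a fixed basis of flows gives $n$ linearly independent functions varying continuously in $L^2$. So the orthogonal projection onto $H_\Gamma$ is norm-continuous on each cell, and hence on $B$. The images of such a family of projections form a vector bundle.

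To orient it, let $\Sigma$ be the thickened surface and $\bar\Sigma$ the closed surface obtained by capping its boundary. Then $H_\Gamma=H_1(\Sigma,\partial_{\rm in}\Sigma;\mathbb R)$. Let $H'$ be the image of $H_1(\Sigma;\mathbb R)$ in it, and let $H''\subset H'$ be the span of the outputs. We have
$$H''=\mathbb R^\ell/\mathbb R(1,\dots,1),\qquad H'/H''=H_1(\bar\Sigma;\mathbb R),\qquad H_\Gamma/H'=\widetilde H_0(\partial_{\rm in}\Sigma;\mathbb R).$$
The numberings orient the first and third spaces, and the symplectic intersection form orients the second. The resulting orientation is constant on cells and unchanged by contractions. ∎

## 4. The filling

Embed $M$ smoothly in $\mathbb R^N$, and let $q_p$ be the orthogonal projection onto $T_pM$. The nearest-point retraction $\pi$ onto $M$ has derivative $q_p$ at $p\in M$. So we can choose $\delta>0$ such that $\pi$ is smooth and $\|D\pi\|^2\le 4/3$ on the $\delta$-neighbourhood of $M$.

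Let $V=H\otimes\mathbb R^N$, pulled back to $X$. Its elements are $\mathbb R^N$-valued flows. For $v\in V_x$ and $z\in H_\Gamma$, write $\langle v,z\rangle=\sum_e|e|\,z_ev_e\in\mathbb R^N$. By Lemma 1 there is a unique *current* $\sigma=\sigma(x)\in V_x$ satisfying
$$\langle\sigma,z\rangle=\gamma(\partial z)\qquad\text{for all }z\in H_\Gamma,\tag{2}$$
where $\gamma$ is extended linearly to 0-chains. On each cell this is an invertible linear system with continuous coefficients. Hence $\sigma$ is a continuous section of $V$. Its zero set is $Z$, which is therefore closed.

Equation (2) says that the integral of $\sigma$ along a link from $a$ to $b$ is $\gamma(b)-\gamma(a)$. Integrating $\sigma$ from the inputs thus gives a well-defined *potential*
$$h:|\Gamma|\to\mathbb R^N.$$
It equals $\gamma$ on the inputs and is affine with velocity $\sigma_e$ on each tree edge $e$. By Cauchy–Schwarz, $h$ stays within $\sqrt n\,\|\sigma\|$ of $M$. So we can define
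$$\theta=\pi\circ h:|\Gamma|\to M\qquad\text{for }x\in S:=\{\sqrt n\,\|\sigma\|<\delta\}.$$

This is a filling. Indeed, on a cell the values of $h$ at the vertices vary continuously. Each output loop is a concatenation of arcs of $\gamma$ and projected segments. These pieces and their durations vary continuously, and a piece of duration zero is constant. So the output map is continuous.

For $\delta$ small, we may replace $\theta$ on each tree edge by the unique shortest geodesic with the same ends. The same argument shows that this is a filling, and it is the one in the Theorem.

## 5. The diffuse intersection class

The bundle $V$ has rank $nN$, whereas we need a class of degree $nd$. We use a quadratic form to select the directions tangent to $M$.

Let $x\in S$, and regard $v\in V_x$ as a function on the tree edges. Split it pointwise as $v=v^\top+v^\perp$, where $v^\top(t)=q_{\theta(t)}v(t)$ and $\theta=\pi\circ h$. Using $L^2$ norms, put
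$$Q(v)=\|v^\top\|^2-\|v^\perp\|^2=\|v\|^2-2\|v^\perp\|^2.\tag{3}$$
This quadratic form is continuous over each cell, hence over $S$.

**Lemma 3.** *On $S$ we have $Q(\sigma)\ge\frac13\|\sigma\|^2$.*

*Proof.* The velocity $\dot\theta=D\pi(\sigma)$ along the tree edges is tangent to $M$, and $\|\dot\theta\|^2\le\frac43\|\sigma\|^2$. Since $\theta$ and $h$ agree on the inputs, $\dot\theta-\sigma$ has integral zero along every link. It is therefore orthogonal to $V_x$, and in particular to $\sigma$. Hence
$$\|\sigma^\perp\|^2\le\|\dot\theta-\sigma\|^2=\|\dot\theta\|^2-\|\sigma\|^2\le\tfrac13\|\sigma\|^2.\qquad∎$$

**The form over $Z$.** Let $x\in Z$ and choose a positively oriented basis of links $z_1,\dots,z_n$. Along $z_i$ the map $\theta$ has a constant value $p_i$. Then $V_x=V_x^+\oplus V_x^-$, where
$$V_x^+=\bigoplus_i z_i\otimes T_{p_i}M,\qquad V_x^-=\bigoplus_i z_i\otimes (T_{p_i}M)^\perp.$$
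Elements of $V_x^+$ are everywhere tangent, and elements of $V_x^-$ are everywhere normal. So these are the $+1$ and $-1$ eigenspaces of $Q$.

Give $V_x^+$ the $R$-orientation of $T_{p_1}M\oplus\dots\oplus T_{p_n}M$. Links with different values $p_i$ are disjoint, so the matrix $g$ relating two positive bases of links only combines links with the same value. It changes our identification by $g\otimes\mathrm{id}$, which has determinant $(\det g)^d>0$. The orientation is therefore well defined. It is continuous on $Z$, since one basis serves for a whole cell.

**Definition of $\Omega$.** Near $Z$ the form $Q$ remains nondegenerate, so its positive and negative eigenspaces give bundles $V^\pm$, with $V^+$ of rank $nd$.

A section of a covering space over a closed subset of a metrizable space extends to a neighbourhood, and two extensions agree near that subset [Gt, II.3.3.1]. So the orientation of $V^+$ extends over an open set $U_0$ with $Z\subset U_0\subset S$.

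Restrict $V$ to $U_0$, and let $P=\{v:Q(v)>0\}$. Shrinking the $V^-$ component deformation retracts $(V,P)$ onto $(V^+,V^+\setminus0)$. The Thom class of $V^+$ is thus a class $u\in H^{nd}(V,P)$. By Lemma 3, $\sigma$ is a map of pairs $(U_0,U_0\setminus Z)\to(V,P)$. Define
$$\Omega=\sigma^*u\ \in\ H^{nd}(U_0,U_0\setminus Z)\cong H^{nd}(X,X\setminus Z).$$

By excision, $\Omega$ does not depend on $\delta$ or $U_0$. Nor does it depend on the embedding. Appending zero coordinates only enlarges $V^-$, and two embeddings $j_0,j_1$ are then joined by the embeddings $(\cos t\cdot j_0,\ \sin t\cdot j_1)$. The construction for this family gives a class on $(X,X\setminus Z)\times[0,\pi/2]$, whose restrictions to the two ends must agree.

**Proof of (a).** Take a positive basis of links on $K$. Over $K\times LM^k$ define
$$\lambda:V\to F:=\bigoplus_iT_{\gamma(a_i)}M,\qquad \lambda(v)=\big(q_{\gamma(a_i)}\langle v,z_i\rangle\big)_i.$$
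Over $Z$, this map kills $V^-$ and acts on $V^+$ by the positive definite Gram matrix of the $z_i$. Hence near $Z$ it restricts to an orientation-preserving isomorphism $V^+\to F$, and $Q$ is negative definite on its kernel.

So near $Z$ it maps $(V,P)$ to $(F,F\setminus0)$ and pulls the Thom class $u_F$ back to $u$. Thus $\Omega=(\lambda\sigma)^*u_F$. By (2),
$$\lambda\sigma=\big(q_{\gamma(a_i)}(\gamma(b_i)-\gamma(a_i))\big)_i.$$
Near the diagonal, $(p,p')\mapsto q_p(p'-p)\in T_pM$ is a tubular neighbourhood chart, and it pulls the Thom class of $TM$ back to $\tau$. The Thom class of a direct sum is the product of the Thom classes, so (1) follows by excision, with sign $+1$. For a negative basis the same argument gives $(-1)^d$. ∎

## 6. The operations

**Lemma 4.** *The map $\Phi(\omega,\rho)$ is a chain map. Up to chain homotopy it depends only on $\omega$ and $\rho|_A$, and it is natural under pullback along maps $Y'\to Y$.*

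*Proof.* Each constituent is a chain map. If $W$ changes by the coboundary of $W'$, capping with $W'$ gives a chain homotopy. Naturality of the cap product and of the excision map gives naturality in $Y$, and also allows us to shrink $U$.

Suppose $\rho$ and $\rho'$ agree on $A$. Shrink $U$ to the open set where their loops are uniformly within distance $\delta$. There $\pi\circ((1-t)\rho+t\rho')$ is a homotopy between them. ∎

**Proof of (b).** All fillings agree on $Z$, and $\Omega$ depends only on the smooth $R$-oriented manifold. Apply Lemma 4. ∎

**Proof of (c).** A Sullivan chord diagram $c$ is a marked fatgraph as in §2 whose trees are attached directly to the inputs and together form a forest. Its lengths are not normalized. The lengths of the trees play no role in $\mu_c$, and rescaling the inputs to length 1 only reparametrizes the outputs.

So we may choose lengths making $c$ a string diagram $\Gamma$. For example, give a one-edge tree length 1. In a tree with $m\ge3$ leaves, give length $(m-1)/m$ to the edges at the leaves and 0 to the others. The argument below applies to any allowed choice.

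We recall the definition of $\mu_c$ [CG, §2]. Let $I$ be the set of points where the forest meets the inputs. Let $\Delta_c\subset M^I$ be the diagonal on which points in the same component of the forest have the same image. If $\mathrm{ev}:LM^k\to M^I$ is evaluation, then $Z_c=\mathrm{ev}^{-1}(\Delta_c)$ is the fibre of $Z$ over $\Gamma$.

The preimage of a tubular neighbourhood of $\Delta_c$ is a tubular neighbourhood of $Z_c$; call its projection $r$. The operation $\mu_c$ is the Thom collapse, followed by the Thom isomorphism and by the map $\rho_c:Z_c\to LM^\ell$ that reads the outputs with the trees collapsed. In other words, under the Künneth isomorphisms, $\mu_c$ is induced by
$$\Phi(\mathrm{ev}^*\tau_c,\ \rho_c\circ r),$$
where $\tau_c$ is the Thom class of $\Delta_c$.

In each component of the forest, take the links from one point of $I$ to all the others. Together these form a basis of flows, and $\Delta_c$ is the transverse intersection of the $n$ corresponding pairwise diagonals. By (1), $\Omega$ restricts to $(\pm1)^d\mathrm{ev}^*\tau_c$ over $\Gamma$.

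On $Z_c$, the map $\rho$ differs from $\rho_c$ only by pausing along the tree edges. Shrinking the pauses gives $\rho\circ r\simeq\rho_c\circ r$. Since $\rho\circ r$ and $\rho$ agree on $Z_c$, Lemma 4 completes the proof. ∎

**Proof of (d).** Take two circles and one chord joining their marks, with the output starting at the first mark. Here $\Omega$ is, up to sign, the pullback of $\tau$ by the two base points, and $\rho|_Z$ is concatenation with pauses. The argument for (c), which works over any $R$ when $\ell=1$, identifies the operation with Thom collapse, Thom isomorphism and concatenation. This is the loop product [CJ]; see [HW] for the sign convention.

For $(\chi,k,\ell)=(0,1,1)$ there are no trees. A diagram is determined by the position $s\in S^1$ of the output mark, so $\mathcal{SD}=B=S^1$. We have $Z=U=X$, excision is the identity, $W=1$, and $\rho(s,\gamma)=\gamma(s+\cdot)$. If $\eta$ is the standard 1-cycle of $S^1$, then
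$$\mathcal{ST}(\eta\otimes\alpha)=\rho_*(\eta\times\alpha).$$
This is the definition of the BV operator on chains. ∎

This completes the proof of the Theorem.

## 7. Relation to the construction in [DPR]

### 7.1. Their filling and their class

The centre-of-mass map $\heartsuit$ of [DPR, §4] is a filling over $\mathcal{SD}$, so by Lemma 4 it can replace ours. They work relative to the complement of a neighbourhood of $Z$. Restricting $\Omega$ to such a pair does not change the push–pull map up to chain homotopy.

Let $\mathcal T$ be the set of trees of a cell and $\mathcal L$ the set of their leaves. The class that [DPR, §7] assigns to the cell is the Thom class of the diagonal $M^{\mathcal T}\subset M^{\mathcal L}$, pulled back by evaluating $\heartsuit$ at the leaves.

**Proposition 5.** *On every closed cell this class equals $\Omega$, up to sign.*

*Proof.* If $\heartsuit$ is constant on the leaves of a tree, it is constant on that tree. This is because a point minimizing several weighted sums of squared distances also minimizes their convex combinations.

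Choose a root leaf in each tree. From a leaf $a$, travel to the root of the tree on which $a$ is attached, and repeat until reaching a point $\bar a$ of the inputs. Slide all evaluation points along these paths. The path from $a$ lies in earlier trees, so induction over the trees shows that the preimage of $M^{\mathcal T}$ is $Z$ at every stage.

For each non-root leaf $a$ of a tree with root $b$, take the link $\bar b\to b\to a\to\bar a$. These $n$ links are independent, as one sees by restricting a linear relation to the last tree involved. At the end of the homotopy, the pulled-back Thom class is the product (1) for this basis. ∎

We do not assert a global identity with the patched class of [DPR], and the Theorem does not require one. The patching in [DPR, §§6.1, 7.2] treats a centre of mass of centres of mass as a single centre of mass, and this needs adjustment on curved manifolds.

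For example, take nearby distinct points $a,b$ on the equator of the unit sphere, with midpoint $m$, and take $c$ at a small distance $2y$ due north of $m$. The midpoint of $m$ and $c$ lies at some distance $t>y$ from $a$. It is the centre of mass of $a,b,c$ with weights $\frac14,\frac14,\frac12$ only if $t\cot t=y\cot y$. This is impossible, because $t\cot t$ is strictly decreasing. Our construction has no such step.

### 7.2. The orientation cover

An orientation of a diagram in [DPR] is an ordering of $\mathcal T$ and of $\mathcal L$, modulo pairs of permutations of equal sign. The next statement is conjectured in [DPR, §2]. The analogous triviality of the determinant twist over moduli space is noted in [Go, §1.1].

**Proposition 6.** *For $n\ge1$, the double cover $\mathcal{SD}\to\mathcal{SD}^u$ is trivial.*

*Proof.* Define $D:\mathbb R^{\mathcal L}\to\mathbb R^{\mathcal T}$ by
$$Da=[\text{tree on which $a$ is attached}]-[\text{tree of which $a$ is a leaf}],$$
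where the first term is zero if $a$ is attached to an input. This map is onto, by induction over the trees. Recording the outflow at each leaf identifies $H_\Gamma$ with $\ker D$.

An orientation of the diagram therefore orients $H_\Gamma$. Call a basis positive if, placed after lifts of the ordered basis of $\mathbb R^{\mathcal T}$, it gives a positive basis of $\mathbb R^{\mathcal L}$. The gluing conventions of [DPR, §2.2] preserve this orientation:

- A contraction that does not split a tree keeps the orderings, and changes $D$ at most by adding one column to others.
- Pruning replaces the first tree by the pair $(T',T'')$, where $T''$ is the branch, and puts the new leaf $w$ first. Here $Dw=T'-T''$, and dividing out $w$ and $Dw$ recovers the old map with its ordered bases.
- A contraction that splits a tree is a sequence of prunings followed by a contraction of the first kind.

Comparison with the orientation of Lemma 2 gives a continuous function $\epsilon:\mathcal{SD}\to\{\pm1\}$ that separates the two sheets. ∎

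Replacing $\Omega$ by $\epsilon^d\Omega$ over $\mathcal{SD}$ recovers the convention of [DPR], in which reversing the orientation of a diagram multiplies its operation by $(-1)^d$.
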